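\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathscr K}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A direct proof for first-order MFG with Neumann conditions]{A direct proof of existence and uniqueness for first-order Mean Field Games with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Field Games; Neumann conditions; direct method}

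\begin{abstract}
Gomes and Ricciardi proved existence and uniqueness of weak solutions for time-dependent, first-order mean field games in which agents enter the domain at a prescribed rate. We give a short proof of their theorem that uses no dual problem. We minimize one convex functional and obtain the transport equation from its first variation. A single integration by parts inequality then gives the energy identity and both uniqueness statements. The proof works in any bounded Lipschitz domain, for Hamiltonians that are only measurable in time and space, and for data that may vanish.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs), due to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}, model the equilibria of large populations of competing agents. For deterministic dynamics, the value function $u$ and the density $m$ solve a first-order Hamilton--Jacobi equation and a transport equation. When the coupling is local, neither unknown is regular enough to be a test function in the equation for the other. This is the main difficulty of the theory.

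On the torus, weak solutions were constructed by convex duality in \cite{Card,Graber,CG,CGPT}. More recently, Gomes and \"U\c{c}er \cite{GU} treated non-separable Hamiltonians, also on the torus, through a $p$-Laplacian regularization, Minty's method, and lattice arguments. In bounded domains, stationary games with a prescribed inflow were solved by the direct method in \cite{AAG} and by monotone operators in \cite{AG}. The time-dependent inflow problem, which we now state, was solved by Gomes and Ricciardi \cite{GR}.

\begin{problem}\label{p:mfg}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain with outer normal $\nu$, let $T>0$, and write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Given $H$, $f$, $m_0$, $\psi$, and $j$, find $u$ and $m\ge0$ such that
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(t,x,\nabla u)=f(t,x,m)&\text{in }Q,\\
m_t-\operatorname{div}\big(mH_p(t,x,\nabla u)\big)=0&\text{in }Q,\\
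m(0)=m_0,\qquad u(T)=\psi&\text{in }\Omega,\\
mH_p(t,x,\nabla u)\cdot\nu=j&\text{on }\Sigma.
\end{cases}
\end{equation}
\end{problem}

Our aim is a simple proof of the next result. The assumptions and the notion of solution are given in Section \ref{s:pre}.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:1} and \ref{a:2}, Problem \ref{p:mfg} has a weak solution $(u,m)\in L^1(0,T;W^{1,1}(\Omega))\times L^q(Q)$ in the sense of Definition \ref{d:sol}. Any two weak solutions $(u_1,m_1)$ and $(u_2,m_2)$ satisfy $m_1=m_2$ a.e.\ in $Q$ and $u_1=u_2$ a.e.\ in $\{m_1>0\}$.
\end{theorem}

This contains \cite[Theorem 1.1]{GR}: the notion of solution is the same and the hypotheses are weaker (Remark \ref{r:compare}). We always quote hypotheses and numbered statements from the arXiv version of \cite{GR}.

The proof uses one variational problem. Set
\[
F^*(t,x,s)=\sup_{m\ge0}\Big\{sm-\int_0^mf(t,x,\mu)\,d\mu\Big\},\qquad
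\ell(u)=\int_\Omega u(0)\,m_0+\int_\Sigma ju .
\]
For $u\in BV(Q)$, let $u_t^{ac}$ and $u_t^s$ be the absolutely continuous and singular parts of the measure $u_t$. The exponents $r$ and $q$ below describe the growth of $H$ and $f$.

\begin{problem}\label{p:var}
Let $\K$ consist of the functions $u\in BV(Q)$ such that $\nabla u\in L^r(Q)$, $u(T)=\psi$, $u_t^s\ge0$, and the positive part of
\[
A[u]:=-u_t^{ac}+H(t,x,\nabla u)
\]
belongs to $L^{q'}(Q)$. Minimize over $\K$ the functional
\[
\I(u)=\int_QF^*(t,x,A[u])-\ell(u),
\]
where $\I(u)=+\infty$ if $u(0)m_0\notin L^1(\Omega)$.
\end{problem}

This is essentially the relaxed problem of \cite{CG,GR}, with the auxiliary unknown eliminated. In \cite{GR}, the density comes from a second, dual problem. That route needs the Fenchel--Rockafellar theorem, normal traces of the flux, and a proof that relaxation preserves the infimum. The last step uses reflections and a commutator estimate. Uniqueness of $u$ then needs a further compactness theorem and the maximum of two minimizers. Three observations replace all of this.

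First, a minimizer $u$ of Problem \ref{p:var} already determines the density, through $m=F^*_s(A[u])$. The usual variations $u+\theta\xi$ may leave $\K$, but the convex combinations $(1-\theta)u+\theta\xi$ do not. Monotone convergence along them gives the transport equation with its initial and boundary conditions, the integrability of $m|\nabla u|^r$, and half of the energy identity.

Second, the smooth approximations of $u$ need not be subsolutions. It is enough that their derivatives along the flow satisfy the right inequality in the pointwise limit and have a lower bound that is integrable against $m$. The bound follows from the coercivity of $H$ alone. This leads to Proposition \ref{p:key}, which gives the other half of the energy identity and the uniqueness of $m$.

Third, Proposition \ref{p:key} has a remainder term that vanishes for solutions. Consequently, the difference of two value functions is constant along the flow in an approximate sense. One test function then shows that this difference is zero on $\{m>0\}$.

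Several ingredients are borrowed. The formula for $m$ is derived in \cite[Proposition 3.1]{GR} for $C^1$ minimizers, which need not exist, and it is used in \cite{AAG} for the stationary problem. One-sided variations are a standard tool of convex analysis \cite{ET}. Proposition \ref{p:key} sharpens \cite[Corollary 5.4]{GR}. Its proof is an adjoint form of the idea in \cite{CG,CGPT} of mollifying the transport equation, and its remainder is related to the defect measure of \cite{OPS}, where truncations of subsolutions also appear. The mollifier is of the type studied in \cite{EG}. The $L^\infty$ bound in Lemma \ref{l:est} follows the argument of \cite{Card}, and the uniqueness of $m$ is the monotonicity argument of \cite{LL}. Everything we use is proved below, apart from the textbook facts recalled in Section \ref{s:pre}.

Section \ref{s:var} normalizes the data and reduces Problem \ref{p:var} to nonnegative functions. Section \ref{s:ibp} proves the integration by parts inequality. We find a minimizer in Section \ref{s:min}, show that it solves the MFG in Section \ref{s:ex}, and prove uniqueness in Section \ref{s:uni}.

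\section{Preliminary material and main assumptions}\label{s:pre}

\subsection{Functions of bounded variation}
We use the following standard facts; see \cite[Chapter 3]{AFP}. A bounded sequence in $BV(Q)$ has a subsequence that converges in $L^1(Q)$ to an element of $BV(Q)$. Each $u\in BV(Q)$ has traces $u(0),u(T)\in L^1(\Omega)$, which are the essential limits of $u(t)$ in $L^1(\Omega)$ at the two endpoints. Moreover, $\|u(t)-u(T)\|_{L^1(\Omega)}\le|u_t|(Q)$ for a.e.\ $t$, and
\begin{equation}\label{green}
\int_Qu\varphi_t+\int_Q\varphi\,du_t=\int_\Omega u(T)\varphi(T)-\int_\Omega u(0)\varphi(0),\qquad\varphi\in C^1(\overline Q).
\end{equation}
If also $\nabla u\in L^1(Q)$, then $u\in L^1(0,T;W^{1,1}(\Omega))$ and
\begin{equation}\label{trace}
\|u\|_{L^1(\Sigma)}\le C\big(\|u\|_{L^1(Q)}+\|\nabla u\|_{L^1(Q)}\big).
\end{equation}
In this case $u^+\in BV(Q)$, $\nabla u^+=\one_{\{u>0\}}\nabla u$, and the traces of $u^+$ are the positive parts of those of $u$. We also use that integral functionals with convex Carath\'eodory integrands bounded from below are weakly lower semicontinuous in $L^p(Q)$.

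\subsection{Notation and assumptions}
A prime denotes the conjugate exponent, and $C$ denotes constants that depend only on the data. We usually omit the arguments $(t,x)$.

\begin{assumption}\label{a:1}
There are $q,r>1$ for which the following hold.
\begin{enumerate}
\item The data $m_0\in L^1(\Omega)$ and $j\in L^\infty(\Sigma)$ are nonnegative, and $\psi$ is Lipschitz.
\item $H:Q\times\R^N\to\R$ is measurable in $(t,x)$, convex and differentiable in $p$, and
\[C^{-1}|p|^r-C\le H(t,x,p)\le C(|p|^r+1).\]
\item $f:Q\times[0,\infty)\to\R$ is measurable in $(t,x)$, continuous and strictly increasing in $m$, and
\[C^{-1}m^{q-1}-C\le f(t,x,m)\le C(m^{q-1}+1).\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:2}
Either $m_0\in L^q(\Omega)$ or $r>N(q-1)$.
\end{assumption}

\begin{remark}\label{r:compare}
The setting of \cite[Problem 1 and Assumption 1]{GR} implies Assumption \ref{a:1}. The inequality $r>N(q-1)$ is part of \cite[Assumption 2]{GR}, where $q$ is misprinted as $p$; compare \cite[Lemma 5.3]{GR}. We do not need the remaining hypotheses of that paper: that $\Omega$ is a rectangle, that $H$ is strictly convex, even in each $p_i$, and H\"older continuous in $x$, that $m_0>0$ and $j>0$, and that $r>Nq/(Nq+q-2)$.
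\end{remark}

The Lagrangian $L(v)=\sup_p\{-v\cdot p-H(p)\}$ satisfies
\[
C^{-1}|v|^{r'}-C\le L(v)\le C(|v|^{r'}+1)
\]
and
\begin{equation}\label{fenchel}
L(v)+H(p)+v\cdot p\ge0,\qquad\text{with equality if }v=-H_p(p).
\end{equation}
In the equality case, $C^{-1}(|v|^{r'}+|p|^r)-C\le|v||p|$. Young's inequality then gives
\begin{equation}\label{comparable}
C^{-1}(1+|p|^r)\le1+|H_p(p)|^{r'}\le C(1+|p|^r).
\end{equation}

\subsection{Definition of solution}
By a \emph{flow} we mean a pair $(m,v)$, with $0\le m\in L^q(Q)$ and $v:Q\to\R^N$ measurable, such that $m|v|^{r'}\in L^1(Q)$ and
\begin{equation}\label{flow}
\int_Qm(\xi_t+v\cdot\nabla\xi)+\ell(\xi)=0\qquad\text{for all Lipschitz $\xi$ with }\xi(T)=0.
\end{equation}
This is the weak form of $m_t+\operatorname{div}(mv)=0$ with $m(0)=m_0$ and $-mv\cdot\nu=j$. As in \cite[Remark 3.5]{GR}, the terminal density is paired with $\psi$ by
\[
\langle m(T),\psi\rangle=\ell(\psi)+\int_Qmv\cdot\nabla\psi .
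\]

The following is \cite[Definition 2.4]{GR}.

\begin{definition}\label{d:sol}
A pair $(u,m)\in BV(Q)\times L^q(Q)$ with $m\ge0$ is a weak solution of Problem \ref{p:mfg} if, with $v=-H_p(\nabla u)$,
\begin{enumerate}
\item\label{i1} $-u_t+H(\nabla u)\le f(m)$ in distributions, and $u(T)=\psi$ as a trace;
\item\label{i2} $-u_t^{ac}+H(\nabla u)=f(m)$ a.e.\ in $\{m>0\}$;
\item\label{i3} $(m,v)$ satisfies \eqref{flow};
\item\label{i4} $(1+m)|\nabla u|^r\in L^1(Q)$;
\item\label{i5} $\displaystyle\ell(u)=\langle m(T),\psi\rangle+\int_Qm\big(f(m)+L(v)\big)$.
\end{enumerate}
\end{definition}

By \eqref{comparable}, the pair $(m,v)$ of a weak solution is a flow. Hence the right-hand side in Item \ref{i5} is finite, and $u(0)m_0\in L^1(\Omega)$. For $\alpha\in L^1(Q)$, the inequality $-u_t+H(\nabla u)\le\alpha$ in distributions means that $u_t^s\ge0$ and $A[u]\le\alpha$ a.e. In \cite{GR}, Item \ref{i1} is tested up to the lateral and terminal boundary. Since $u(T)=\psi$, this is equivalent by \eqref{green}.

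\section{The variational formulation}\label{s:var}

\subsection{Normalization of the data}
We may assume that
\begin{equation}\label{normal}
\psi=0,\qquad f(t,x,0)=0,\qquad H(t,x,0)\le-1 .
\end{equation}
Indeed, let $g=\psi-\lambda(T-t)$ and put
\[
\tilde u=u-g,\qquad\tilde f(m)=f(m)-f(0),\qquad\tilde H(p)=H(p+\nabla\psi)-\lambda-f(0).
\]
For $\lambda$ large, the new data satisfy Assumption \ref{a:1} and \eqref{normal}. The velocity $v$ and Items \ref{i1}--\ref{i4} are unchanged. For Item \ref{i5}, we have $\tilde f+\tilde L=f+L+\lambda+v\cdot\nabla\psi$, while \eqref{flow} with $\xi=g-\psi$ gives
\[
\langle m(T),\psi\rangle=\ell(g)+\int_Qm(\lambda+v\cdot\nabla\psi).
\]
So Item \ref{i5} is equivalent to $\ell(\tilde u)=\int_Qm(\tilde f(m)+\tilde L(v))$.

From now on, Assumption \ref{a:1} and \eqref{normal} are in force. Then $F^*$ is convex, nondecreasing, and $C^1$ in $s$, it vanishes for $s\le0$, and
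\begin{equation}\label{Fstar}
f\big(F^*_s(s)\big)=s^+,\qquad C^{-1}(s^+)^{q'}-C\le F^*(s)\le C\big((s^+)^{q'}+1\big).
\end{equation}
Because $A[u]$ is pointwise convex in $u$, the set $\K$ is convex. It contains every Lipschitz function that vanishes at $t=T$.

\subsection{Truncation}
The next lemma takes the place of positivity assumptions on $m_0$ and $j$.

\begin{lemma}\label{l:trunc}
If $u\in\K$, then $u^+\in\K$ and
\[
A[u^+]\le A[u]^+-\one_{\{u\le0\}}.
\]
If also $u(0)m_0\in L^1(\Omega)$, then $\ell(u)\le\ell(u^+)$ and $\I(u^+)\le\I(u)$.
\end{lemma}

\begin{proof}
Let $h=u_t^{ac}$, so that $u_t\ge h$. Take $\rho\in C^1(\R)$ with $0\le\rho'\le1$. The standard interior mollifications $u^k,h^k$ of $u,h$ satisfy $\rho(u^k)_t\ge\rho'(u^k)h^k$. Hence $\rho(u)_t\ge\rho'(u)h$ in distributions. Choosing $\rho(s)=\int_0^s\min\{n\tau^+,1\}\,d\tau$ and letting $n\to\infty$, we get $(u^+)_t\ge\one_{\{u>0\}}h$. Thus $(u^+)^s_t\ge0$ and
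\[
A[u^+]\le\one_{\{u>0\}}A[u]+\one_{\{u\le0\}}H(0).
\]
The first claim follows from $H(0)\le-1$. The second holds because $m_0,j\ge0$ and $F^*(A[u^+])\le F^*(A[u]^+)=F^*(A[u])$.
\end{proof}

\section{Integration by parts}\label{s:ibp}

We smooth a function by averaging it over points that lie slightly later in time and slightly further inside $\Omega$. The inward direction is given by the following well-known property of Lipschitz domains.

\begin{lemma}\label{l:cone}
There are $b\in C_c^\infty(\R^N;\R^N)$ and $\delta>0$ such that $x+\eps(b(x)+y)\in\Omega$ whenever $x\in\overline\Omega$, $|y|\le\delta$, and $0<\eps\le1$.
\end{lemma}

\begin{proof}
Cover $\overline\Omega$ by finitely many open sets $U_i$, with vectors $b_i$, so that $x+\eps(b_i+y)\in\Omega$ for $x\in U_i\cap\overline\Omega$, $|y|\le1$, and all $\eps>0$ below a fixed threshold. We can take $b_i=0$ if $U_i\Subset\Omega$, and a long vertical vector if $\Omega$ is a Lipschitz epigraph near $\overline{U_i}$. Let $\chi_i\in C_c^\infty(U_i)$ be a partition of unity on $\overline\Omega$, and set $\bar b=\sum_i\chi_ib_i$. We pass from $x\in\overline\Omega$ to $x+\eps(\bar b(x)+y)$ by the successive steps $\eps\chi_i(x)(b_i+y)$. There is $\delta>0$, independent of $x$ and $y$, such that for $\eps\le\delta$ each nonzero step starts in $U_i\cap\overline\Omega$ and therefore ends in $\Omega$. Take $b=\delta\bar b$.
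\end{proof}

Fix $0\le\eta\in C_c^\infty((0,1)\times B_\delta)$ with integral one. For $h\in L^1(Q)$, extended by zero outside $Q$, and $0<\eps\le1$, define
\[
S_\eps h(t,x)=\iint h\big(t+\eps s,\,x+\eps(b(x)+y)\big)\,\eta(s,y)\,ds\,dy,\qquad(t,x)\in\overline Q.
\]
This function is smooth on $\overline Q$ and vanishes at $t=T$. Its value at $(t,x)$ is an average of $h$ over $B_{C\eps}(t,x)$, with a weight bounded by $C\eps^{-N-1}$. Therefore, for $1\le p<\infty$, the operators $S_\eps$ are uniformly bounded on $L^p(Q)$, and for $h\in L^p(Q)$ we have $S_\eps h\to h$ in $L^p(Q)$ and at every Lebesgue point.

\begin{lemma}\label{l:smooth}
Let $u\in\K$ and $\alpha\in L^{q'}(Q)$ satisfy $A[u]\le\alpha$. Set $u_\eps=S_\eps u$ and $\alpha_\eps=S_\eps\alpha$. Then $u_\eps(0)\to u(0)$ in $L^1(\Omega)$ and $u_\eps\to u$ in $L^1(\Sigma)$. Moreover, for all $V\in\R^N$,
\begin{align}
\partial_tu_\eps+V\cdot\nabla u_\eps&\ge-\alpha_\eps-C(1+|V|^{r'})&&\text{in }\overline Q,\label{rough}\\
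\liminf_{\eps\to0}\big(\partial_tu_\eps+V\cdot\nabla u_\eps\big)&\ge-\alpha-L(V)&&\text{a.e.\ in }Q,\label{sharp}
\end{align}
where the exceptional set does not depend on $V$.
\end{lemma}

\begin{proof}
Since $u(T)=0$, the extension of $u$ has no jump at $t=T$. Hence $u_t\ge H(\nabla u)-\alpha$ holds in $(0,\infty)\times\Omega$, with the right-hand side extended by zero. By Lemma \ref{l:cone}, the averaging kernel has compact support in this open set, so
\[
\partial_tu_\eps\ge S_\eps\big(H(\nabla u)\big)-\alpha_\eps,\qquad\nabla u_\eps=(I+\eps Db)^{\top}S_\eps\nabla u .
\]
By Young's inequality, $H(p)-C|V||p|\ge-C(1+|V|^{r'})$. Averaging this with $p=\nabla u$ gives \eqref{rough}. At a Lebesgue point of $H(\nabla u)$, $\nabla u$, and $\alpha$, the left-hand side of \eqref{sharp} is at least $H(\nabla u)-\alpha+V\cdot\nabla u$. So \eqref{sharp} follows from \eqref{fenchel}.

The formula for $\nabla u_\eps$ also shows that $u_\eps\to u$ in $L^1(0,T;W^{1,1}(\Omega))$, and hence in $L^1(\Sigma)$ by \eqref{trace}. Finally, with $u(0)$ extended by zero,
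\[
\|u_\eps(0)-u(0)\|_{L^1}\le\frac C\eps\int_0^\eps\|u(t)-u(0)\|_{L^1}\,dt+C\sup_{|z|\le C\eps}\|u(0,\cdot+z)-u(0)\|_{L^1}\to0.\qedhere
\]
\end{proof}

The following inequality is the only link that we need between subsolutions and flows.

\begin{proposition}\label{p:key}
Let $u\in\K$ be nonnegative, let $\alpha\in L^{q'}(Q)$ satisfy $A[u]\le\alpha$, and let $(m,v)$ be a flow. Set $u_\eps=S_\eps u$ and
\[
d_\eps=\partial_tu_\eps+v\cdot\nabla u_\eps+\alpha+L(v).
\]
Then
\begin{equation}\label{key}
\ell(u)+\limsup_{\eps\to0}\int_Qm|d_\eps|\le\int_Qm\big(\alpha+L(v)\big).
\end{equation}
\end{proposition}

\begin{proof}
Taking $\xi=u_\eps$ in \eqref{flow} and writing $|d_\eps|=d_\eps+2d_\eps^-$, we obtain
\[
\ell(u_\eps)+\int_Qm|d_\eps|=\int_Qm\big(\alpha+L(v)\big)+2\int_Qm\,d_\eps^- .
\]
By \eqref{sharp} and \eqref{rough} with $V=v(t,x)$,
\[
d_\eps^-\to0\quad\text{a.e.},\qquad d_\eps^-\le|\alpha_\eps-\alpha|+C(1+|v|^{r'}).
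\]
Now $m|\alpha_\eps-\alpha|\to0$ in $L^1(Q)$ by H\"older's inequality, and $m(1+|v|^{r'})\in L^1(Q)$. Dominated convergence therefore gives $\int_Qm\,d_\eps^-\to0$. Since $u_\eps\ge0$, the convergence of the traces and Fatou's lemma give $\liminf\ell(u_\eps)\ge\ell(u)$. This proves \eqref{key}.
\end{proof}

\section{Existence of a minimizer}\label{s:min}

We apply the direct method to Problem \ref{p:var}. Assumption \ref{a:2} enters only through the next estimate. Let $\kappa=q'$ if $m_0\in L^q(\Omega)$, and $\kappa=\infty$ otherwise. In both cases $m_0\in L^{\kappa'}(\Omega)$.

\begin{lemma}\label{l:est}
Let Assumption \ref{a:2} hold. If $u\in\K$ is nonnegative and $\alpha=A[u]^+$, then
\[
\|u\|_{BV(Q)}+\|\nabla u\|_{L^r(Q)}^r+\|u(0)\|_{L^\kappa(\Omega)}+\ell(u)\le C\big(1+\|\alpha\|_{L^{q'}(Q)}\big).
\]
\end{lemma}

\begin{proof}
Write $M=1+\|\alpha\|_{L^{q'}}$. The measure $\sigma=u_t-H(\nabla u)+\alpha$ is nonnegative, and $u_t(Q)=-\int_\Omega u(0)\le0$ by \eqref{green}. Hence
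\[
\sigma(Q)+\int_QH(\nabla u)\le\int_Q\alpha\le CM .
\]
This bounds $\sigma(Q)$ and $\|\nabla u\|^r_{L^r}$ by $CM$. The same bound follows for $|u_t|(Q)$, for $\|u\|_{L^1}\le T|u_t|(Q)$, and, by \eqref{trace}, for $\int_\Sigma ju$. It remains to prove that $\|u_\eps(0)\|_{L^\kappa}\le CM$, where $u_\eps=S_\eps u\ge0$. We can then let $\eps\to0$ and estimate $\int_\Omega u(0)m_0$ by H\"older's inequality.

If $\kappa=q'$, we integrate \eqref{rough} with $V=0$. This gives $u_\eps(0,x)\le\int_0^T\alpha_\eps(t,x)\,dt+C$, which suffices.

If $\kappa=\infty$, then $r>N(q-1)$, and we can pick $\beta$ with $1/r<\beta<1/(N(q-1))$. For $x\in\Omega$ and $y\in B_\delta$, the curve $X_y(t)=x+(t/T)^\beta(b(x)+y)$ stays in $\Omega$ by Lemma \ref{l:cone}. Since $\beta>1/r$, we have $\int_0^T|\dot X_y|^{r'}dt\le C$. Integrating \eqref{rough} along $X_y$, with $V=\dot X_y(t)$, gives
\[
u_\eps(0,x)\le C+\int_0^T\alpha_\eps(t,X_y(t))\,dt .
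\]
As $y$ ranges over $B_\delta$, the point $X_y(t)$ ranges over a ball of radius $\delta(t/T)^\beta$. Averaging in $y$ and applying H\"older's inequality in space and then in time, we find
\begin{align*}
u_\eps(0,x)&\le C+C\int_0^Tt^{-\beta N/q'}\|\alpha_\eps(t)\|_{L^{q'}(\Omega)}\,dt\\
&\le C+CM\Big(\int_0^Tt^{-\beta N(q-1)}\,dt\Big)^{1/q}\le CM.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:min}
If Assumption \ref{a:2} holds, then Problem \ref{p:var} has a nonnegative minimizer.
\end{proposition}

\begin{proof}
We have $\I(0)=0$. By Lemma \ref{l:trunc}, there is a minimizing sequence $u_n\ge0$ with $\I(u_n)\le0$. Let $\alpha_n=A[u_n]^+$. By \eqref{Fstar} and Lemma \ref{l:est},
\[
0\ge\I(u_n)\ge C^{-1}\|\alpha_n\|_{L^{q'}}^{q'}-C\big(1+\|\alpha_n\|_{L^{q'}}\big).
\]
So $\alpha_n$ is bounded in $L^{q'}$, and the bounds of Lemma \ref{l:est} are uniform in $n$. Along a subsequence,
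\[
u_n\to u\text{ in }L^1,\quad\nabla u_n\rightharpoonup\nabla u\text{ in }L^r,\quad\alpha_n\rightharpoonup\alpha\text{ in }L^{q'},\quad u_n(0)\overset{*}{\rightharpoonup}\gamma\text{ in }L^\kappa,
\]
with $0\le u\in BV(Q)$. By \eqref{trace}, $\int_\Sigma ju$ is a bounded linear functional of $(u,\nabla u)\in L^1\times L^r$. Hence $\int_\Sigma ju_n\to\int_\Sigma ju$.

Let $0\le\varphi\in C^1(\overline Q)$. By \eqref{green},
\[
\int_Qu_n\varphi_t+\int_\Omega u_n(0)\varphi(0)+\int_Q\big(H(\nabla u_n)-\alpha_n\big)\varphi\le0 .
\]
We pass to the limit, using weak lower semicontinuity for the term with $H$, and then apply \eqref{green} to $u$. The result is
\[
\int_Q\varphi\,d\big(-u_t+H(\nabla u)-\alpha\big)+\int_\Omega u(T)\varphi(T)+\int_\Omega\big(\gamma-u(0)\big)\varphi(0)\le0 .
\]
These three measures are carried by disjoint subsets of $\overline Q$, so each is nonpositive:
\[
-u_t+H(\nabla u)\le\alpha,\qquad u(T)\le0,\qquad\gamma\le u(0).
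\]
Since $u\ge0$, we get $u(T)=0$. Thus $u\in\K$, and $\ell(u)$ is finite by Lemma \ref{l:est}. Finally, $F^*$ is nondecreasing and convex, so
\[
\I(u)\le\int_QF^*(\alpha)-\int_\Omega\gamma\,m_0-\int_\Sigma ju\le\liminf_{n\to\infty}\I(u_n).\qedhere
\]
\end{proof}

\section{Existence of solutions}\label{s:ex}

We now compute the first variation at a minimizer.

\begin{theorem}\label{t:ex}
Let $u$ be a nonnegative minimizer of Problem \ref{p:var}, and let $m=F_s^*(A[u])$. Then $(u,m)$ is a weak solution of Problem \ref{p:mfg}.
\end{theorem}

\begin{proof}
By \eqref{Fstar}, $f(m)=A[u]^+$. Hence $m\in L^q(Q)$, $A[u]\le f(m)$, and equality holds where $m>0$. This gives Items \ref{i1} and \ref{i2} of Definition \ref{d:sol}. Note also that $\ell(u)$ is finite, because $\I(u)\le\I(0)=0$. Set $v=-H_p(\nabla u)$.

Let $\xi$ be Lipschitz with $\xi(T)=0$. For $\theta\in[0,1]$, the function $u^\theta=(1-\theta)u+\theta\xi$ lies in $\K$, so $G_\theta=F^*(A[u^\theta])$ is integrable. Minimality of $u$ gives
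\[
\int_Q\frac{G_\theta-G_0}{\theta}\ge\ell(\xi)-\ell(u),\qquad0<\theta\le1 .
\]
At a.e.\ point of $Q$, the map $\theta\mapsto G_\theta$ is convex and differentiable, since $H$ and $F^*$ are and $F^*$ is nondecreasing. The difference quotients are therefore bounded above by $G_1-G_0\in L^1(Q)$, and as $\theta\downarrow0$ they decrease to
\[
m\big(u_t^{ac}-\xi_t+v\cdot(\nabla u-\nabla\xi)\big)=-m\big(f(m)+L(v)+\xi_t+v\cdot\nabla\xi\big).
\]
Here we used Item \ref{i2} and the equality case of \eqref{fenchel}. By monotone convergence, this limit is integrable and
\begin{equation}\label{EL}
\int_Qm\big(f(m)+L(v)+\xi_t+v\cdot\nabla\xi\big)+\ell(\xi)\le\ell(u).
\end{equation}

Taking $\xi=0$, we obtain
\begin{equation}\label{half}
\int_Qm\big(f(m)+L(v)\big)\le\ell(u).
\end{equation}
Thus $m|v|^{r'}\in L^1(Q)$, and Item \ref{i4} follows from \eqref{comparable}. In particular, $mv\in L^1(Q)$. Now \eqref{EL} says that the linear functional
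\[
\xi\mapsto\int_Qm(\xi_t+v\cdot\nabla\xi)+\ell(\xi)
\]
is bounded above on a vector space. It must vanish, which is Item \ref{i3}. So $(m,v)$ is a flow, and Proposition \ref{p:key} with $\alpha=f(m)$ gives the reverse of \eqref{half}. This is Item \ref{i5}.
\end{proof}

\section{Uniqueness and main theorem}\label{s:uni}

To compare two value functions, we use a Poincar\'e inequality along the flow.

\begin{lemma}\label{l:poincare}
If $(m,v)$ is a flow and $\varphi$ is Lipschitz with $\varphi(T)=0$, then
\[
\int_Qm|\varphi|\le T\int_Qm\,|\varphi_t+v\cdot\nabla\varphi| .
\]
\end{lemma}

\begin{proof}
Take $\xi=t|\varphi|$ in \eqref{flow}. Then $\ell(\xi)\ge0$, and a.e.\ in $Q$ we have $\xi_t+v\cdot\nabla\xi\ge|\varphi|-T|\varphi_t+v\cdot\nabla\varphi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume \eqref{normal}. Existence follows from Proposition \ref{p:min} and Theorem \ref{t:ex}.

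For uniqueness, let $(u_1,m_1)$ and $(u_2,m_2)$ be weak solutions, and set $v_i=-H_p(\nabla u_i)$. Then $u_i\in\K$, and Lemma \ref{l:trunc} gives $\ell(u_i)\le\ell(u_i^+)$ and
\[
A[u_i^+]\le\alpha_i:=f(m_i)-\one_{\{u_i\le0\}} .
\]
For $i,k\in\{1,2\}$, we apply Proposition \ref{p:key} to $u_i^+$, $\alpha_i$, and the flow $(m_k,v_k)$, and we call the remainder $d_\eps^{ik}$. Using Item \ref{i5} for $(u_k,m_k)$, we find
\begin{equation}\label{cross}
\int_{\{u_i\le0\}}m_k+\limsup_{\eps\to0}\int_Qm_k|d_\eps^{ik}|\le\ell(u_k)-\ell(u_i)+\int_Qm_k\big(f(m_i)-f(m_k)\big).
\end{equation}
The left-hand side is nonnegative. Adding the cases $(i,k)=(1,2)$ and $(2,1)$ gives
\[
\int_Q(m_1-m_2)\big(f(m_1)-f(m_2)\big)\le0 .
\]
Since $f$ is strictly increasing, $m_1=m_2=:m$ a.e. The same two cases now give $\ell(u_1)=\ell(u_2)$.

Hence the right-hand side of \eqref{cross} is zero for all $i$ and $k$. It follows that $u_1,u_2>0$ and $\alpha_1=\alpha_2$ a.e.\ in $\{m>0\}$, and that $m\,d_\eps^{ik}\to0$ in $L^1(Q)$. Let $\varphi_\eps=S_\eps(u_1^+-u_2^+)$. Then
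\[
\partial_t\varphi_\eps+v_1\cdot\nabla\varphi_\eps=d_\eps^{11}-d_\eps^{21}\qquad\text{a.e.\ in }\{m>0\}.
\]
By Fatou's lemma and Lemma \ref{l:poincare},
\[
\int_Qm|u_1-u_2|=\int_Qm|u_1^+-u_2^+|\le\liminf_{\eps\to0}\int_Qm|\varphi_\eps|\le T\lim_{\eps\to0}\int_Qm|d_\eps^{11}-d_\eps^{21}|=0 .
\]
Therefore $u_1=u_2$ a.e.\ in $\{m>0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG} A. M. Alharbi, Y. Ashrafyan, and D. Gomes, \emph{A first-order mean-field game on a bounded domain with mixed boundary conditions}, arXiv:2305.15952.

\bibitem{AG} A. M. Alharbi and D. Gomes, \emph{A monotone operator approach to separable mean-field games with mixed boundary conditions}, arXiv:2603.01681.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Card} P. Cardaliaguet, \emph{Weak solutions for first order mean field games with local coupling}, in Analysis and Geometry in Control Theory and its Applications, Springer INdAM Ser. 11, 2015, 111--158.

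\bibitem{CG} P. Cardaliaguet and P. J. Graber, \emph{Mean field games systems of first order}, ESAIM Control Optim. Calc. Var. 21 (2015), 690--722.

\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta, and D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA Nonlinear Differential Equations Appl. 22 (2015), 1287--1317.

\bibitem{ET} I. Ekeland and R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976.

\bibitem{EG} A. Ern and J.-L. Guermond, \emph{Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes}, Comput. Methods Appl. Math. 16 (2016), 51--75.

\bibitem{GR} D. A. Gomes and M. Ricciardi, \emph{Time dependent first-order Mean Field Games with Neumann boundary conditions}, ESAIM Control Optim. Calc. Var. 32 (2026), article 20; arXiv:2310.11444.

\bibitem{GU} D. Gomes and M. \"U\c{c}er, \emph{Existence and structure for first-order time-dependent mean-field games with local couplings}, arXiv:2606.28378.

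\bibitem{Graber} P. J. Graber, \emph{Optimal control of first-order Hamilton--Jacobi equations with linearly bounded Hamiltonian}, Appl. Math. Optim. 70 (2014), 185--224.

\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{OPS} C. Orrieri, A. Porretta, and G. Savar\'e, \emph{A variational approach to the mean field planning problem}, J. Funct. Anal. 277 (2019), 1868--1957.

\end{thebibliography}

\end{document}
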